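\documentclass[reqno,11pt]{article}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DtN}{\mathcal D}
\newcommand{\dr}{\mathrm d}
\newcommand{\er}{\mathrm e}

\title{Comparison of Dirichlet-to-Neumann maps via an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp inequality of Grebenkov, Levitin, Perfekt, and Polterovich between the Dirichlet-to-Neumann maps of a convex domain at two non-positive Helmholtz parameters. The analysis of the distance function to the boundary is replaced by one minimisation in $H^1$ and a comparison with exponentials of affine functions. No smoothness of the boundary is assumed. We also recover their estimates for $C^2$ domains.
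\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\subsection{Statement of the problem}

Consider a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, with outward unit normal $n$. Given $\Lambda\le0$ and $u\in H^{1/2}(\partial\Omega)$, write $\mathcal E_\Lambda u\in H^1(\Omega)$ for the solution of $-\Delta U=\Lambda U$ with trace $u$. The \emph{Dirichlet-to-Neumann map} $\DtN_\Lambda$ sends $u$ to $\partial_n\mathcal E_\Lambda u$. Its quadratic form is given by the Dirichlet principle,
\begin{equation}\label{eq:Dir}
\mathfrak d_\Lambda[u]=\min_{\substack{W\in H^1(\Omega)\\ W|_{\partial\Omega}=u}}\mathfrak q_\Lambda[W]=\mathfrak q_\Lambda[\mathcal E_\Lambda u],
\qquad
\mathfrak q_\Lambda[W]:=\int_\Omega\left(|\nabla W|^2-\Lambda|W|^2\right)\dr x.
\end{equation}
Let $\sigma_1^{(\Lambda)}\le\sigma_2^{(\Lambda)}\le\dots$ be the eigenvalues of $\DtN_\Lambda$ in $L^2(\partial\Omega)$.

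Grebenkov, Levitin, and Polterovich conjectured, in the first version of \cite{GLP}, that
\[
\sigma_k^{(\Lambda)}-\sigma_k^{(0)}\le\sqrt{-\Lambda}\qquad\text{for all }k\in\mathbb N.
\]
For $k=1$ this follows from an exponential test function, see \cite{GS,DK}. Together with Perfekt, they then showed in \cite{GLPP} that the conjecture fails for some perforated domains, and that for convex domains it holds in a stronger form. Our aim is to simplify the proof of the latter result.

\subsection{Statements of the main results}

The following is the main theorem of \cite{GLPP}.

\begin{theorem}[{\cite[Theorem 1.2]{GLPP}}]\label{thm:convex}
If $\Omega\subset\R^d$ is a bounded convex domain and $\Lambda_1\le\Lambda_2\le0$, then
\[
0\le\mathfrak d_{\Lambda_1}[u]-\mathfrak d_{\Lambda_2}[u]\le\sqrt{\Lambda_2-\Lambda_1}\,\|u\|^2_{L^2(\partial\Omega)}
\qquad\text{for all }u\in H^{1/2}(\partial\Omega).
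\]
\end{theorem}

By the min--max principle, this carries over to the eigenvalues.

\begin{corollary}
For such $\Omega$, $\Lambda_1$, $\Lambda_2$, and all $k\in\mathbb N$, one has $0\le\sigma_k^{(\Lambda_1)}-\sigma_k^{(\Lambda_2)}\le\sqrt{\Lambda_2-\Lambda_1}$.
\end{corollary}

The proof in \cite{GLPP} multiplies a test function by $\er^{-\alpha\rho}$, where $\rho$ is the distance to $\partial\Omega$. Its technical core is a Green formula for the non-smooth function $\rho$. To obtain it, one extends $\rho$ concavely, shows that $\nabla\rho$ has bounded variation and that $\Delta\rho$ is a finite measure, identifies the $BV$ trace of $\nabla\rho$ with $-n$, and applies the Gauss--Green theorem for $BV$ fields.

We keep from \cite{GLPP} the idea of multiplying by a function equal to one on the boundary, but we obtain that function from an obstacle problem. The distance function and all of the steps just listed then disappear. Green's formula is applied only to functions $\er^{\alpha(x-y)\cdot\nu}$, and the geometric input is the existence of supporting hyperplanes.

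\begin{remark}
The individual tools are not new. Identity \eqref{eq:product} below is the algebra behind the ground state substitution of Jacobi and Picone. Testing a variational inequality with a positive part is a standard device \cite[Chapter II]{KS}. The exponential of a supporting hyperplane is used as a barrier for $\mathcal E_\Lambda1$ by Nazarov \cite[\S3]{Naz}, who bounds its gradient pointwise on the boundary of a convex planar domain, in work continuing that of Kuznetsov \cite{Kuz}. Our contribution is the variational argument of \S\ref{sec:obstacle}, which gives such a bound directly in weak form, and its application to Theorem~\ref{thm:convex}.
\end{remark}

Our multiplier also yields the two estimates of \cite{GLPP} for non-convex domains. When $\partial\Omega$ is $C^2$, let $\mathcal H$ be the sum of its principal curvatures (positive for a ball), and set
\[
\mathcal K:=\max_{\partial\Omega}\max\{-\mathcal H,0\},\qquad
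\Theta(s):=\frac{\mathcal K+\sqrt{\mathcal K^2+4s}}2,\qquad
\mathcal A:=\sup_{u\ne0}\frac{\|\mathcal E_0u\|^2_{L^2(\Omega)}}{\|u\|^2_{L^2(\partial\Omega)}}.
\]

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 1.6]{GLPP}}]\label{thm:C2}
Suppose that $\Omega\subset\R^d$ is a bounded $C^2$ domain, $\Lambda_1\le\Lambda_2\le0$, and $s:=\Lambda_2-\Lambda_1$. Then $\mathcal A<\infty$ and, as quadratic forms,
\[
0\le\DtN_{\Lambda_1}-\DtN_{\Lambda_2}\le\min\{\Theta(s),\mathcal As\}\,I\le(1+\mathcal K\mathcal A)\sqrt s\,I.
\]
\end{theorem}

\subsection{Organisation of the paper}

Textbook facts are listed in \S\ref{sec:prel}. The whole proof of Theorem~\ref{thm:convex} is contained in \S\ref{sec:proof}. Non-convex domains, including Theorem~\ref{thm:C2}, are treated in \S\ref{sec:ext}, on which \S\ref{sec:proof} does not depend.

\section{Preliminaries}\label{sec:prel}

Bounded convex domains are Lipschitz. On a bounded Lipschitz domain, $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$, the trace map $H^1(\Omega)\to H^{1/2}(\partial\Omega)$ is bounded and preserves inequalities, and Green's formula holds for an $H^2$ function against an $H^1$ function. For real $f\in H^1(\Omega)$, the positive part $f^+$ lies in $H^1(\Omega)$, and $\nabla f^+=\mathbf 1_{\{f>0\}}\nabla f$. See \cite[Chapter 1]{Gri} and \cite[Chapter 7]{GT}.

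We also use the projection theorem in the following form \cite[Theorem 5.6]{Bre}. Let $\mathcal C$ be a non-empty closed convex subset of a real Hilbert space, and let $L$ be a bounded linear functional. Then $\frac12\langle f,f\rangle-L(f)$ has a minimiser $h$ on $\mathcal C$, and $\langle h,\psi\rangle\ge L(\psi)$ whenever $h+\psi\in\mathcal C$.

\section{Proof of the main result}\label{sec:proof}
\subsection{The main idea}

For $s>0$, equip the real space $H^1(\Omega)$ with the equivalent inner product
\[
\langle f,g\rangle_s:=\int_\Omega(\nabla f\cdot\nabla g+sfg)\,\dr x.
\]

\begin{prop}\label{prop:h}
Let $\Omega$ be a bounded convex domain, $s>0$, and $\alpha=\sqrt s$. There exists $h\in H^1(\Omega)$ such that
\begin{gather}
0\le h\le1\quad\text{in }\Omega,\qquad h|_{\partial\Omega}=1,\label{eq:values}\\
\langle h,\varphi\rangle_s\le\alpha\int_{\partial\Omega}\varphi\,\dr S\qquad\text{for all non-negative }\varphi\in H^1(\Omega).\label{eq:flux}
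\end{gather}
\end{prop}

Condition \eqref{eq:flux} is the weak form of $\Delta h\ge sh$ in $\Omega$ and $\partial_nh\le\alpha$ on $\partial\Omega$. If one prescribes the boundary values of $h$, one must then control a normal derivative on a non-smooth boundary. We proceed in the opposite order: $h$ is chosen so that \eqref{eq:flux} holds automatically, and its boundary values are read off afterwards.

\subsection{Proof of Theorem \ref{thm:convex}}\label{sec:mult}

The lower bound is clear from \eqref{eq:Dir}, since $\mathfrak q_{\Lambda_2}\le\mathfrak q_{\Lambda_1}$. For the upper bound we may assume that $s:=\Lambda_2-\Lambda_1>0$. Take $h$ and $\alpha$ from Proposition~\ref{prop:h}, and let $U\in C^\infty(\overline\Omega)$ be real or complex. The functions $hU$ and $h|U|^2$ belong to $H^1(\Omega)$ and have the same traces as $U$ and $|U|^2$, respectively. The product rule gives
\begin{equation}\label{eq:product}
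|\nabla(hU)|^2=h^2|\nabla U|^2+\nabla h\cdot\nabla\left(h|U|^2\right).
\end{equation}
Using \eqref{eq:Dir} and \eqref{eq:product}, and then $h^2\le1$, $\Lambda_2\le0$, and \eqref{eq:flux} with $\varphi=h|U|^2$, we get
\begin{align*}
\mathfrak d_{\Lambda_1}\left[U|_{\partial\Omega}\right]\le\mathfrak q_{\Lambda_1}[hU]
&=\int_\Omega h^2\left(|\nabla U|^2-\Lambda_2|U|^2\right)\dr x+\left\langle h,h|U|^2\right\rangle_s\\
&\le\mathfrak q_{\Lambda_2}[U]+\alpha\int_{\partial\Omega}|U|^2\,\dr S.
\end{align*}
The first and last expressions are continuous in $U\in H^1(\Omega)$, so the inequality between them holds on all of $H^1(\Omega)$. Taking $U=\mathcal E_{\Lambda_2}u$ proves the theorem.\qed

\subsection{The obstacle problem and the proof of Proposition \ref{prop:h}}\label{sec:obstacle}

Let $h$ minimise
\[
\frac12\langle f,f\rangle_s-\alpha\int_{\partial\Omega}f\,\dr S
\]
over the closed convex set $\{f\in H^1(\Omega):f\le1\text{ a.e.}\}$. Then, for $\psi\in H^1(\Omega)$,
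\begin{equation}\label{eq:VI}
\langle h,\psi\rangle_s\ge\alpha\int_{\partial\Omega}\psi\,\dr S\qquad\text{whenever }h+\psi\le1.
\end{equation}
The choice $\psi=-\varphi$ gives \eqref{eq:flux}.

To prove \eqref{eq:values}, fix $y\in\partial\Omega$. By convexity there is a unit vector $\nu$ with $(x-y)\cdot\nu\le0$ on $\overline\Omega$. On $\overline\Omega$, the function $g_y(x):=\er^{\alpha(x-y)\cdot\nu}$ satisfies
\[
\Delta g_y=sg_y,\qquad 0<g_y\le1,\qquad|\nabla g_y|\le\alpha.
\]
Put $\psi:=(g_y-h)^+$. Since $h+\psi=\max\{h,g_y\}\le1$, we may apply \eqref{eq:VI}. Together with Green's formula for $g_y$, it gives
\begin{equation}\label{eq:compare}
\langle\psi,\psi\rangle_s=\langle g_y,\psi\rangle_s-\langle h,\psi\rangle_s\le\int_{\partial\Omega}(\partial_ng_y-\alpha)\,\psi\,\dr S\le0.
\end{equation}
Hence $\psi=0$, that is, $0<g_y\le h\le1$ in $\Omega$. Taking traces,
\[
1-\alpha|x-y|\le g_y(x)\le h|_{\partial\Omega}(x)\le1\qquad\text{for a.e.\ }x\in\partial\Omega.
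\]
Letting $y$ run through a countable dense subset of $\partial\Omega$, we conclude that $h|_{\partial\Omega}=1$.\qed

\section{Generalisations and extensions}\label{sec:ext}

The computation in \S\ref{sec:mult} uses neither convexity nor the value of $\alpha$. Thus, on any bounded Lipschitz domain, the existence of $h\in H^1(\Omega)$ satisfying \eqref{eq:values} and \eqref{eq:flux} with $s=\Lambda_2-\Lambda_1>0$ and some $\alpha>0$ implies that
\begin{equation}\label{eq:general}
0\le\DtN_{\Lambda_1}-\DtN_{\Lambda_2}\le\alpha I.
\end{equation}

\subsection{Domains with an exterior ball condition}

Suppose that $\Omega$ is Lipschitz and that, for a fixed $R>0$, each $y\in\partial\Omega$ lies on the boundary of a ball $B(z,R)$ disjoint from $\Omega$. Then \eqref{eq:general} holds with $\alpha$ the positive root of
\[
\alpha^2-\frac{d-1}R\,\alpha=s.
\]
Indeed, $g_y(x):=\er^{\alpha(R-|x-z|)}$ satisfies $\Delta g_y\ge sg_y$, $0<g_y\le1$, $|\nabla g_y|\le\alpha$, and $g_y(x)\ge1-\alpha|x-y|$ on $\overline\Omega$. With this barrier, \S\ref{sec:obstacle} applies unchanged, because the extra term $\int_\Omega(sg_y-\Delta g_y)\psi\,\dr x$ in \eqref{eq:compare} is non-positive.

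\subsection{Proof of Theorem \ref{thm:C2}}

Here the supporting hyperplane is replaced by a local graph of the boundary. The argument is an instance of Calabi's trick \cite{Cal}, and it takes the place of the distributional bound on $\Delta\rho$ from \cite{LLL} that is used in \cite{GLPP}.

Assume that $s>0$, and set $\alpha:=\Theta(s)$, so that $\alpha^2-\mathcal K\alpha=s$. Let $h:=\mathcal E_{-s}1$. Since $\partial\Omega$ is $C^2$, we have $h\in W^{2,p}(\Omega)$ for all $p<\infty$ by \cite[Theorem 9.15]{GT}. In particular, $h\in H^2(\Omega)\cap C^1(\overline\Omega)$. Also, $h$ is smooth in $\Omega$, and $h\le1$ by the maximum principle. We claim that
\begin{equation}\label{eq:lower}
h\ge\er^{-\alpha\rho},\qquad\text{where }\rho(x):=\operatorname{dist}(x,\partial\Omega).
\end{equation}

If not, $h-\er^{-\alpha\rho}$ attains a negative minimum at some $x^0\in\Omega$. Choose coordinates $x=(x',x_d)$ in which a boundary point nearest to $x^0$ is the origin and $x^0=(0,-\rho(x^0))$. Near the origin, $\partial\Omega$ is a $C^2$ graph $x_d=f(x')$ with
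\[
f(0)=0,\qquad\nabla f(0)=0,\qquad\Delta f(0)=-\mathcal H(0)\le\mathcal K.
\]
For $x$ near $x^0$, the point $(x',f(x'))$ lies on $\partial\Omega$, so $\rho(x)\le f(x')-x_d$, with equality at $x^0$. Hence, with $g(x):=\er^{\alpha(x_d-f(x'))}$, the $C^2$ function $h-g$ also has a negative local minimum at $x^0$. But
\[
\Delta g(x^0)=\left(\alpha^2-\alpha\Delta f(0)\right)g(x^0)\ge sg(x^0),
\]
and so $0\le\Delta(h-g)(x^0)\le s(h-g)(x^0)<0$. This contradiction proves \eqref{eq:lower}.

It follows that $h>0$, and that $1-h(y-tn(y))\le\alpha t$ for $y\in\partial\Omega$ and small $t>0$. Therefore $\partial_nh\le\alpha$, and Green's formula gives \eqref{eq:flux}. Thus \eqref{eq:general} holds with $\alpha=\Theta(s)$.

Next, write $U_\Lambda:=\mathcal E_\Lambda u$, and let $\|\cdot\|$ be the norm in $L^2(\Omega)$. As $U_0$ is harmonic and $U_{-1}-U_0\in H^1_0(\Omega)$, the bound just proved gives
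\[
\|U_{-1}\|^2+\|\nabla(U_{-1}-U_0)\|^2=\mathfrak d_{-1}[u]-\mathfrak d_0[u]\le\Theta(1)\|u\|^2_{L^2(\partial\Omega)}.
\]
By Friedrichs' inequality the left-hand side controls $\|U_0\|^2$, so $\mathcal A<\infty$. Adding the inequalities $\mathfrak q_{\Lambda_2}[U_{\Lambda_2}]\le\mathfrak q_{\Lambda_2}[U_0]$ and $\mathfrak q_0[U_0]\le\mathfrak q_0[U_{\Lambda_2}]$ shows that $\|U_{\Lambda_2}\|\le\|U_0\|$. Consequently, by \eqref{eq:Dir},
\[
\mathfrak d_{\Lambda_1}[u]-\mathfrak d_{\Lambda_2}[u]\le\mathfrak q_{\Lambda_1}[U_{\Lambda_2}]-\mathfrak q_{\Lambda_2}[U_{\Lambda_2}]=s\|U_{\Lambda_2}\|^2\le\mathcal As\,\|u\|^2_{L^2(\partial\Omega)}.
\]
Finally, if $\mathcal A\sqrt s\le1$ then $\mathcal As\le\sqrt s$, and otherwise $\Theta(s)\le\sqrt s+\mathcal K\le(1+\mathcal K\mathcal A)\sqrt s$.\qed

\end{document}
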